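# Independent component analysis in polynomial time without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the mixing matrix in independent component analysis when the sources have arbitrary non-Gaussian laws and the data contain Gaussian noise of unknown covariance. No moment is assumed. The sample size and the running time are polynomial in the dimension and in the number of digits of a large source value, and they do not depend on the conditioning of the matrix. A first estimator diagonalizes differences of smoothed Hessians of the logarithm of the empirical characteristic function. It separates the sources only at the scale of their extremes. We then correct it along a geometric sequence of scales and reach the minimax rate $\sqrt{d/n}$.

## 1. Introduction

The problem studied here is to recover an invertible $d\times d$ matrix $A$ from independent copies of

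$$X=AS+Z. \tag{1.1}$$

The coordinates of $S$, called sources, are independent with unknown laws, and $Z$ is an independent Gaussian vector with unknown covariance. The columns of $A$ are identifiable, up to order and scale, exactly when no source is Gaussian [7, 8]. Identifiability requires no moments. We ask whether polynomial-time estimation does.

Known polynomial-time results fall into two groups.

1. *Light tails.* Frieze, Jerrum and Kannan [9] treated $Z=0$ using fourth moments, and [3, 5] allowed unknown Gaussian noise. Goyal, Vempala and Xiao [10] allowed any source with a nonzero cumulant of order at least three, provided that higher moments are finite. For $Z=0$, nonzero excess kurtosis and high-order moment bounds, Auddy and Yuan [4] obtained the minimax rate $\sqrt{d/n}$.

2. *Heavy tails.* Anderson, Goyal, Nandi and Rademacher [1, 2] treated $Z=0$ when each source has a moment of order $1+\gamma$ with $\gamma>0$. They could drop this condition when the columns of $A$ are orthogonal.

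These results leave open the case of a general matrix and sources without a mean, such as Cauchy sources, even when $Z=0$. They also leave open the combination of heavy tails and noise. Characteristic function contrasts are consistent without moments in fixed dimension [6], and have been adapted to noisy models with finite variances [12]. To our knowledge, no polynomial-time method is known for optimizing them in this generality.

We settle both cases. Our estimator applies to every identifiable model (1.1) and attains the rate $\sqrt{d/n}$. For source laws in a fixed finite set and bounded noise level, its cost is polynomial in $d$ as soon as $\mathbb E(\log^+|S_j|)^\gamma<\infty$ for some $\gamma>0$.

The method comes from the work of Jacod and Todorov [11] on integrated volatility. They symmetrize by differencing and take the truncated logarithm of an empirical average of cosines. The Gaussian and non-Gaussian parts of this exponent add up and scale differently, so comparing several arguments removes the unwanted part. We exchange the roles. Here the Gaussian part is the nuisance, and the signal is the failure of the exponent to be quadratic. As in [11], a preliminary estimator is then corrected to reach the optimal rate.

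Joint diagonalization of Hessians of the log characteristic function is due to Yeredor [14]. It was analyzed in [10], where differences of Hessians also cancel the noise. Whitening heavy-tailed data by the sample covariance was studied in [2, 6]. Without moments these Hessians need not exist, and whitening leaves each source at a random scale. The new steps are to smooth after taking the logarithm, to prove that the signal survives at this random scale for every non-Gaussian law, and to descend from there to the scale of typical observations.

Section 2 gives the assumptions. Sections 3 and 4 construct the first and the corrected estimators and state the results. Section 5 contains the proofs.

## 2. The setting

We observe $2n$ independent copies of $X$, with $d\ge2$, and form the differences $Y_i=X_{2i}-X_{2i-1}$. The columns of $A$ are $a_1,\dots,a_d$.

**Assumption (A).** The matrix $A$ is invertible, the coordinates of $S$ are independent, and $Z$ is Gaussian, possibly degenerate, and independent of $S$.

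A generic difference is $Y=AV$ with $V=\widetilde S+G$. Here $\widetilde S$ is the difference of two copies of $S$, and $G\sim N(0,2\Gamma)$ with $\Gamma=\operatorname{Cov}(A^{-1}Z)$. Put $\Psi_j(t)=-\log\mathbb E\cos(tV_j)\in[0,\infty]$. Then $\Psi_j(t)\ge\Gamma_{jj}t^2$, and

$$-\log\mathbb E\cos\langle t,V\rangle=\sum_j\Psi_j(t_j)+\sum_{j\ne l}\Gamma_{jl}t_jt_l. \tag{2.1}$$

We measure the size of a source and its departure from normality by

$$m_j(\tau)=\mathbb E(1\wedge\tau^2V_j^2),\qquad D_j(\tau)=\sup_{0\le t\le\tau/2}|\Psi_j(2t)-4\Psi_j(t)|.$$

**Assumption (B).** There are $\kappa\in(0,1/200]$, $r\ge2$ and a nonincreasing function $T:(0,1)\to\{1,2,\dots\}$ such that, for all $j$ and all $\tau,y\in(0,1]$ with $y<1$,

$$m_j(1)=\kappa,\qquad D_j(\tau)\ge m_j(\tau)^r,\qquad m_j(2^{-T(y)})\le y.$$

This assumption only names the parameters of an identifiable model.

**Proposition 1.** *Fix a finite set of non-Gaussian laws and a number $\sigma$. There are $\kappa,r,T$ such that every model, in any dimension, with source laws in this set and $\Gamma_{jj}\le\sigma^2$ satisfies (B) after rescaling the sources and the columns of $A$. If each law has an infinite fourth moment or a nonzero fourth cumulant, one can take $r=3$.*

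**Example.** Stable, Pareto and log-Cauchy sources all have $r=3$. So do all sources with unit variance, fifth absolute moment at most $M$ and fourth cumulant $\kappa_4\neq0$. For these, Taylor's formula gives $\Psi_j(2t)-4\Psi_j(t)\sim-\kappa_4t^4$, and $1/\kappa$ can be taken polynomial in $M$, $1/|\kappa_4|$ and $1+\sigma$.

Two comments are in order.

1. The number $T(1/n)$ is roughly the number of binary digits of the largest of $n$ source values. In Proposition 1, one can take $T(y)=O(\log(2/y))$ if the laws have a moment of some positive order. One can take $T(y)=O(y^{-1/\gamma})$ if $\mathbb E(\log^+|S_j|)^\gamma<\infty$.

2. The condition $m_j(1)=\kappa$ fixes the scale of each source. With this convention, the loss of a matrix $W$ with rows $w_j$ is the interference ratio

$$\mathcal L(W,A)=\min_\pi\frac1d\sum_{j\ne l}\frac{\langle w_{\pi(j)},a_l\rangle^2}{\langle w_{\pi(j)},a_j\rangle^2},$$

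where $\pi$ runs over the permutations.

Below, $c$ and $C$ are positive absolute constants that may change from line to line. In tuning parameters they are taken small, respectively large, enough.

## 3. First estimators of $A^{-1}$

Let $k$ be the density of the sum of six independent uniform variables on $[-1/6,1/6]$. Let $g$ have density $k^{\otimes d}$, and put $\Theta=\nabla^2k^{\otimes d}/k^{\otimes d}$. For a batch $I$ of $\nu$ differences and independent copies $g_1,\dots,g_\nu$ of $g$, set

$$\widehat F(W,u)=-\log\Big(e^{-9}\vee\frac1\nu\sum_{i\in I}\cos\langle u,WY_i\rangle\Big),$$

$$\widehat\Delta(W,u)=\frac1\nu\sum_{i=1}^\nu\big(\widehat F(W,u+g_i)-\widehat F(W,g_i)\big)\Theta(g_i). \tag{3.1}$$

The matrix $\widehat\Delta$ estimates the difference between the Hessians at $u$ and at $0$ of a smoothed version of the exponent of $WY$. The last term of (2.1) has a constant Hessian and drops out.

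A *tuning* is a triple $(N,\alpha,\theta)$ with $\alpha\le1/2$, $\theta\le\kappa/10$ and $N\ge(C/(\alpha\theta))^{7r}$. With it we associate

$$p=\frac8{N\alpha},\qquad K=\sqrt{\theta/p},\qquad \overline T=T(N^{-2}),\qquad \Pi=N\overline T,\qquad\omega=\Pi^{-4}. \tag{3.2}$$

Fix $\delta\in(0,1/2)$ and put $\beta^2=\kappa^r/(200d^2)$. The main tuning is

$$\alpha=\frac{c\delta}d,\qquad\theta=\frac{\beta^4}{64d^4},\qquad N=\Big\lceil\Big(\frac d{\kappa^r\delta}\Big)^{Cr}\Big\rceil. \tag{3.3}$$

The first $N$ differences form a pilot sample, and the last $\lfloor n/2\rfloor$ are kept for the final step. The others are cut into $\Pi^C$ batches of equal size. Except in the final step, each statistic is computed from a new batch. New auxiliary variables $g_i$ are drawn every time.

Let $M=\sum_{i\le N}Y_iY_i^\top$ and $Q=\omega^2\beta\sqrt d\,M^{-1/2}$. Let $\mathcal Z$ be the set of points of $\omega^9\mathbb Z^d$ with at most two nonzero coordinates and with $\|z\|_\infty\le3Kd/\beta^2$. With independent standard normal weights, form

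$$H=\sum_{z\in\mathcal Z}\xi_z\,\widehat\Delta(Q,z/\omega^2),\qquad H'=\sum_{z\in\mathcal Z}\xi'_z\,\widehat\Delta(Q,z/\omega^2).$$

The rows $w_j^0$ of the first estimator $W^0$ are the images under $Q^\top$ of the eigenvectors of $H'^{-1}H$, normalized by $w^\top Mw=1$. Whenever a step is undefined, we output the identity matrix.

Put $\rho_j=(\sum_{i\le N}V_{ij}^2)^{1/2}$, where $V_i=A^{-1}Y_i$.

**Theorem 2.** *Assume (A), (B) and $n\ge\Pi^C$. With probability at least $1-\delta$, up to the order and signs of the rows,*

$$\max_{j,l}\big|\rho_l\langle w_j^0,a_l\rangle-1_{\{j=l\}}\big|\le\frac{\Pi^C}{\sqrt n}. \tag{3.4}$$

**Remark 3.** The resulting bound on $|\langle w^0_j,a_l\rangle/\langle w^0_j,a_j\rangle|$ carries the factor $\rho_j/\rho_l$, which can be exponentially large in $\overline T$. The next section removes this factor, and also the factor $\Pi^C$.

## 4. Rate-optimal estimators of $A^{-1}$

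We use a second tuning, which does not depend on $d$ or $\delta$. It has $\alpha_*=c$, $\theta_*=\kappa/10$ and the smallest allowed $N_*$. The quantities (3.2) for this tuning carry a star.

Write $W^0[j:w]$ for $W^0$ with row $j$ replaced by $w$, and $e_l$ for the $l$th unit vector. Let $\widehat m(w)$ be the average of $1\wedge\langle w,Y_i\rangle^2$ over a batch.

*Step 1: calibration.* For each $l$, choose $x_l\in\omega^2\mathbb Z\cap[-K,K]$ to maximize $|\widehat\Delta(W^0,xe_l)_{ll}|$. Denote the selected entry by $\widehat s_l$.

*Step 2: descent.* For each $j$, start from $w=w_j^0$. Compute $\widehat m(w)$, and stop if $\widehat m(w)\ge2\kappa$ or if $2\overline T+2$ updates have been made. Otherwise update

$$w\ \leftarrow\ 2\Big(w-\sum_{l\ne j}\frac{\widehat\Delta(W^0[j:w],x_le_l)_{jl}}{\widehat s_l}\,w_l^0\Big) \tag{4.1}$$

and repeat. The successive vectors form the *path* of $j$, and the last one is $w_j'$.

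*Step 3: recalibration.* For each $l$, maximize $|\widehat\Delta(W^0[l:w],xe_l)_{ll}|$ over $x\in\omega_*^2\mathbb Z\cap[-K_*,K_*]$ and over the $w$ on the path of $l$ with $\widehat m(w)\le2p_*$. Denote the maximizer by $(w_l^*,x_l^*)$ and the selected entry by $\widehat s_l^{\,*}$.

*Step 4: final correction.* Using the reserved half of the sample as the batch, set

$$\widehat w_j=w_j'-\sum_{l\ne j}\frac{\widehat\Delta(W^0[j:w_j',\,l:w_l^*],x_l^*e_l)_{jl}}{\widehat s_l^{\,*}}\,w_l^*. \tag{4.2}$$

Let $\widehat W$ have rows $\widehat w_j$. We count real arithmetic operations, elementary functions and $d\times d$ eigendecompositions at unit cost.

**Theorem 4.** *Assume (A), (B) and $n\ge\Pi^C$. Then $\widehat W$ is computed with at most $\Pi^Cn^2$ operations, and there is an event $\Omega$ of probability at least $1-\delta$ such that*

$$\mathbb E\big(\mathcal L(\widehat W,A)\,1_\Omega\big)\le C\,\Pi_*^8\,\frac dn. \tag{4.3}$$

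*The factor $\Pi_*$ depends only on $\kappa$, $r$ and $T$.*

By (3.2) and (3.3), $\Pi$ is polynomial in $d/\delta$ whenever $T(y)$ is polynomial in $1/y$. The order $d/n$ cannot be improved, even when the source law is known and there is no noise.

**Theorem 5.** *Let $Z=0$, let the sources be logistic with a common scale, and let $d\ge6$ and $n\ge d^2$. For every estimator $W$ there is a matrix $A$ such that $\mathbb P(\mathcal L(W,A)\ge cd/n)\ge c$.*

**Remark 6.** If $d\,\mathcal L(\widehat W,A)\le1/4$, the rows can be ordered so that $\widehat WA=D(I+E)$ with $D$ diagonal and $\|E\|_F^2=d\,\mathcal L$. Then $\widehat W^{-1}=A(I+E)^{-1}D^{-1}$. Hence the mean squared sine of the angles between the columns of $\widehat W^{-1}$ and those of $A$ is at most $4\operatorname{cond}(A)^2\mathcal L$.

We have not optimized the exponents. For the light-tailed noiseless class of [4], the sample size of order $d^2$ found there is smaller than ours. Our tuning also requires $\kappa$, $r$ and $T$ to be specified.

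## 5. Proofs

### 5.1. Preliminaries

We have $1-\cos x\le2(1\wedge x^2)$ and $1-\sin(x)/x\ge(1\wedge x^2)/7$. Thus, for $y\ge1$,

$$m_j(y\tau)\le y^2m_j(\tau),\qquad m_j(\tau)\le7\sup_{|t|\le\tau}\Psi_j(t),$$

$$m_j(\tau)\le\tfrac14\ \Rightarrow\ \sup_{|t|\le\tau}\Psi_j(t)\le4m_j(\tau). \tag{5.1}$$

The density $k$ is even and supported by $[-1,1]$. It has five bounded derivatives, the last one piecewise, and it vanishes like $(1-|y|)^5$ at the endpoints. In particular, the entries of $\Theta(g)$ have second moments at most $C$. The Fourier transform $\widehat k(z)=(6\sin(z/6)/z)^6$ is nonnegative, and is at least $1/2$ on $[-2,2]$. Put

$$\lambda_j(\tau,x)=\int\Psi_j(\tau y)k''(y-x)\,dy,\qquad s_j(\tau,x)=\lambda_j(\tau,x)-\lambda_j(\tau,0).$$

If $m_j((R+1)\tau)\le1/4$, then the even function $\lambda_j(\tau,\cdot)$ and its first three derivatives are bounded by $C$ on $[-R,R]$.

Given $W$ and $u$, let $b_h=Wa_h$ and $\mu_h=m_h(|\langle b_h,u\rangle|+\|b_h\|_1)$. We call $(W,u)$ *admissible* if all $b_h\neq0$, all $\mu_h\le1/4$, and $\sum_h\sqrt{\mu_h}\le3/2$.

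**Lemma 7.** *For an admissible pair, put $f_h(t)=\mathbb E\Psi_h(t+\langle b_h,g\rangle)$ and*

$$\Delta(W,u)=\sum_h\big(f_h''(\langle b_h,u\rangle)-f_h''(0)\big)\,b_hb_h^\top. \tag{5.2}$$

*Each entry of $\widehat\Delta(W,u)-\Delta(W,u)$ has second moment at most $C/\nu$.*

*Proof.* Let $F(v)=-\log\mathbb E\cos\langle v,WY\rangle$. By (2.1) and $\Psi_h(t)\ge\Gamma_{hh}t^2$, we have $F(v)\le(\sum_h\Psi_h(\langle b_h,v\rangle)^{1/2})^2$. So $F\le9$ on the cubes $[-1,1]^d$ and $u+[-1,1]^d$.

Differentiating the kernel gives $\mathbb E(F(u+g)\Theta(g))=\nabla_u^2\,\mathbb EF(u+g)$. By (2.1), this equals $\sum_hf_h''(\langle b_h,u\rangle)b_hb_h^\top$ plus a matrix that does not depend on $u$. Hence $\Delta=\mathbb E((F(u+g)-F(g))\Theta(g))$.

On the two cubes, $0\le\widehat F\le9$ and $\mathbb E|\widehat F-F|^2\le e^{18}/\nu$. The first bound controls the variance of (3.1) given the data. The second, with the Cauchy–Schwarz inequality, controls the conditional bias. ∎

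### 5.2. The scheme of the proof

The proof rests on three lemmas. The first is the key step. It shows that the signal is visible at the random scale produced by whitening, whatever the tails are.

**Lemma 8.** *Take any tuning and any source $j$, and let $\rho$ be the Euclidean norm of $N$ independent copies of $V_j$. With probability at least $1-C\alpha$, we have $2<\rho<2^{\overline T}$ and, for all $\tau\in[1/(2\rho),2/\rho]$,*

$$m_j(\tau)\le p,\qquad\sup_{|x|\le K}|s_j(\tau,x)|\ge\omega.$$

The second shows that whitening is well conditioned at this scale.

**Lemma 9.** *Let $R$ be the matrix with entries $\sum_{i\le N}V_{ij}V_{il}/(\rho_j\rho_l)$. With probability at least $1-Cd^2/(\kappa^rN)$, its eigenvalues lie in $[\beta^2d^2,d]$.*

The third shows that, near a diagonal matrix, one entry of $\Delta$ measures one entry of the error, up to second order.

**Lemma 10.** *Let $\tau_h=\langle w_h,a_h\rangle>0$, and let $E_{ih}=\langle w_i,a_h\rangle/\tau_h$ satisfy $|E_{ih}|\le\varepsilon$ for $i\ne h$. Fix $j\ne l$ and $x$ with $(|x|+d)\varepsilon\le1$. Suppose that $m_j(2\tau_j)\le1/4$, that $m_l((|x|+2)\tau_l)\le1/4$, and that $m_h(\tau_h)\le1/(16d^2)$ for all other $h$. Then $(W,xe_l)$ is admissible, and $\Delta=\Delta(W,xe_l)$ satisfies*

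$$|\Delta_{ll}-s_l(\tau_l,x)|\le Cd\varepsilon,\qquad|\Delta_{jl}-s_l(\tau_l,x)E_{jl}|\le Cd(1+|x|)\varepsilon^2.$$

Let $\Omega_1$ be the event on which the following properties hold.

1. The conclusion of Lemma 8 holds for every $\rho_j$ with the main tuning, and the conclusion of Lemma 9 holds.
2. For every $j$, the conclusion of Lemma 8 holds with the starred tuning for at least one of $\lfloor N/N_*\rfloor$ disjoint groups of pilot observations. We denote the corresponding norm by $\rho_j^*$, so that $\rho_j^*\le\rho_j$.
3. Before Step 4, every $\widehat m$, and every entry of every $\widehat\Delta$ computed at an admissible pair, is within $\zeta=\Pi^C/\sqrt n$ of its population value.

Each group in property 2 succeeds with probability at least $1/2$. At most $\Pi^C$ statistics occur in property 3, each from a new batch, so Lemma 7 and Chebyshev's inequality apply conditionally on the past. With (3.3), this gives $\mathbb P(\Omega_1)\ge1-\delta/2$.

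The constant in (3.3) also ensures that $N\ge N_*$, $\sqrt d/\beta\le N$, $p\le1/(16d^2)$ and $2d\sqrt p\le p_*/2$. Moreover $3p_*<\kappa$.

### 5.3. Proofs of Lemmas 8–10

*Proof of Lemma 8.* We drop the index $j$ and write $\varphi=e^{-\Psi}$.

(1) Let $V_0,V_1,\dots,V_N$ be independent copies of the source. By exchangeability,

$$\mathbb E\,m(1/\rho)=\mathbb E\Big(1\wedge\frac{V_0^2}{\rho^2}\Big)\le2\,\mathbb E\frac{V_0^2}{V_0^2+\rho^2}\le\frac2N,$$

with the convention $0/0=0$. So $m(2/\rho)\le p$ with probability at least $1-\alpha$. Let $\tau_0<1$ be the largest number with $m(\tau_0)=p$. On this event, $\rho\ge2/\tau_0$. Also

$$\mathbb P(\rho\ge2^{\overline T})\le Nm(2^{-\overline T})\le\alpha.$$

(2) We claim that, on $[-\tau_0,\tau_0]$, the function $1-\varphi$ is the Fourier transform of a signed measure of total variation at most $Cp$. This is clear for $\mathbb E(1-\cos tV;\,|V|>1/\tau_0)$. Multiply the remaining part by $\chi(t/\tau_0)$, where $\chi$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. As a function of $t/\tau_0$, the product has $C^2$ norm at most $Cp$. It is therefore the Fourier transform of a function with $L^1$ norm at most $Cp$.

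Total variation is submultiplicative under convolution, and $\Psi=\sum_{i\ge1}(1-\varphi)^i/i$. Hence, on $[-\tau_0,\tau_0]$, we have $\Psi=1-\varphi+\widehat\varsigma$ for a signed measure $\varsigma$ with $\|\varsigma\|\le Cp^2$. For $\tau\le\tau_0$ this yields

$$\lambda(\tau,0)\ge\mathbb E\big((\tau V)^2\widehat k(\tau V)\big)-Cp^2,$$

$$-\partial_x^2\lambda(\tau,0)\ge\mathbb E\big((\tau V)^4\widehat k(\tau V)\big)-\int(\tau z)^4\widehat k(\tau z)\,|\varsigma|(dz). \tag{5.3}$$

For $\tau\in[2^{-h-2},2^{-h+1}]$, the last integral is at most

$$\eta_h=C\int\big((2^{-h}z)^2\wedge(2^{-h}z)^{-2}\big)\,|\varsigma|(dz),$$

and $\sum_{h\in\mathbb Z}\eta_h\le Cp^2$.

(3) Put $M_i(x)=\mathbb E(|V|^i;\,|V|\le x)$. Let $B_h$ be the set of $x\in[2^h,2^{h+1})$ such that

$$M_2(x)\le4^h\alpha^2/N\quad\text{and}\quad M_4(x)\le512\cdot16^h(\eta_h+\alpha/\Pi).$$

This set is empty or is an interval starting at $2^h$. If $\rho\in B_h$, then all $|V_i|$ lie in $J=[0,2^h)\cup B_h$, and $\sum_iV_i^21_J(|V_i|)\ge4^h$. Markov's inequality for the square of this sum gives

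$$\mathbb P(\rho\in B_h)\le512N(\eta_h+\alpha/\Pi)+\alpha^2N4^{-h}M_2(2^{h+1}).$$

By (1), only the indices with $1/\tau_0<2^h<2^{\overline T}$ matter. Over these indices, $\sum_h4^{-h}M_2(2^{h+1})\le Cm(\tau_0)=Cp$. The total probability is thus at most $C(Np^2+\alpha+\alpha^2Np)\le C\alpha$.

Outside these events, one of the two inequalities defining $B_h$ fails at $x=\rho$. By (5.3), every $\tau\in[1/(2\rho),2/\rho]$ then satisfies

$$\lambda(\tau,0)\ge\frac{\alpha^2}{64N}\qquad\text{or}\qquad-\partial_x^2\lambda(\tau,0)\ge\frac\alpha\Pi. \tag{5.4}$$

(4) Note that $K\ge1$ and $m((K+2)\tau)\le9\theta<\kappa$, so $K\tau<1$. Let $s=\sup_{|x|\le K}|s(\tau,x)|$.

In the second case of (5.4), Taylor's formula at $x=c\alpha/\Pi$ gives $s\ge c(\alpha/\Pi)^3\ge\omega$.

Consider the first case. For $|z|\le\tau$ we have $|\varphi(t+z)-\varphi(t)|\le2\sqrt p$, and $\varphi\ge1/2$ on $[-(K+1)\tau,(K+1)\tau]$. So the even function $x\mapsto\int\Psi(\tau y)k(y-x)\,dy$ is within $4\sqrt p$ of $\Psi(\tau x)$ on $[-K,K]$. Its second derivative is $\lambda(\tau,x)$, whence

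$$\big|\Psi(\tau x)-\lambda(\tau,0)x^2/2\big|\le e:=sK^2/2+8\sqrt p,\qquad|x|\le K.$$

It follows that $D(K\tau)\le5e$ and $4m(K\tau)\ge\Psi(K\tau)\ge c\alpha^3\theta-e$. By (B), $e\ge(c\alpha^3\theta)^r$. The lower bound on $N$ makes this at least $16\sqrt p$. Therefore $s\ge16\sqrt p/K^2\ge N^{-3/2}\ge\omega$. ∎

*Proof of Lemma 9.* The trace of $R$ is $d$, which gives the upper bound. Write the pilot sample as an $N\times d$ matrix $\mathbf V=\mathbf S+\mathbf G$, and let $\mathbf U$ be $\mathbf S$ with its nonzero columns normalized.

The columns of $\mathbf U$ are independent, exchangeable and invariant under sign changes of their entries. Hence $\mathbb E\langle\mathbf U_j,\mathbf U_l\rangle^2\le1/N$ for $j\ne l$.

Let $P$ be the orthogonal projection on the column space of $\mathbf G$. It is independent of $\mathbf U$, has rank at most $d$, and has a rotation invariant law. Hence $\mathbb E\|P\mathbf U\|_F^2\le d^2/N$. Outside an event of probability $Cd^2/N$, we get

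$$\mathbf V^\top\mathbf V\succeq\mathbf S^\top(I-P)\mathbf S\succeq\tfrac12\operatorname{diag}(\|\mathbf S_j\|^2).$$

The function $D_j$ does not depend on the noise, and $D_j(1)\ge\kappa^r$. Applying (5.1) to $\widetilde S_j$ gives $\mathbb E(1\wedge\widetilde S_j^2)\ge\kappa^r/20$. Also $\Gamma_{jj}\le\Psi_j(1)\le4\kappa$. By Chebyshev's inequality, $\|\mathbf S_j\|^2\ge\kappa^rN/40$ and $\|\mathbf G_j\|^2\le N$ for all $j$, outside an event of probability $Cd/(\kappa^rN)$. Then $\rho_j^2\le82\kappa^{-r}\|\mathbf S_j\|^2$, and the lower bound follows. ∎

*Proof of Lemma 10.* The quantity $|\langle b_h,xe_l\rangle|+\|b_h\|_1$ is at most $2\tau_h$ for $h\ne l$, and at most $(|x|+2)\tau_l$ for $h=l$. This gives admissibility.

Note that $E_{hh}=1$, and put $\gamma_h=\sum_{i\ne h}E_{ih}g^{(i)}$, where the $g^{(i)}$ are the coordinates of $g$. Then $|\gamma_h|\le d\varepsilon$, and (5.2) reads

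$$\Delta_{il}=\sum_h\ell_hE_{ih}E_{lh},\qquad\ell_h=\mathbb E\big(\lambda_h(\tau_h,xE_{lh}+\gamma_h)-\lambda_h(\tau_h,\gamma_h)\big).$$

The Lipschitz bound on $\lambda_h$ gives $|\ell_h|\le C|x|\varepsilon$ for $h\ne l$, and $|\ell_l-s_l(\tau_l,x)|\le Cd\varepsilon$. Taking $i=l$ and $i=j$ proves the two claims. ∎

### 5.4. Proof of Theorem 2

We work on $\Omega_1$. Write $Qa_j=\omega^2\bar b_j/\rho_j$, and let $\overline B$ have columns $\bar b_j$. Then $\overline B{}^\top\overline B=\beta^2dR^{-1}$. So the singular values of $\overline B$ lie in $[\beta,d^{-1/2}]$, and $\|\bar b_j\|_1\le1$.

For $z\in\mathcal Z$, the pair $(Q,z/\omega^2)$ has $\mu_j\le(4Kd/\beta^2)^2p=1/(4d^2)$ and is admissible. By (5.2),

$$\Delta(Q,z/\omega^2)=\omega^4\,\overline B\operatorname{diag}\big(\ell_j(\langle\bar b_j,z\rangle)\big)\overline B{}^\top,$$

where $\ell_j=h_j''-h_j''(0)$ and $h_j(x)=\mathbb E\Psi_j((x+\omega^2\langle\bar b_j,g\rangle)/\rho_j)$. Some coordinate of $\bar b_j$ is at least $\beta/\sqrt d$ in absolute value. Differentiating the kernel in that coordinate shows that $|h_j''|$ and $|h_j'''|$ are at most $\omega^{-7}$ for $|x|\le3Kd/\beta^2$.

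(1) *The grid separates the sources.* For $|x|\le K$,

$$(h_j''*k)(x)=\mathbb E\lambda_j(1/\rho_j,x+\omega^2\langle\bar b_j,g\rangle),$$

which is within $C\omega^2$ of $\lambda_j(1/\rho_j,x)$. By Lemma 8, $h_j''$ varies by at least $\omega/2$ on $[-K-1,K+1]$. So $|\ell_j(t_j)|\ge\omega/4$ for some $t_j$ in this interval.

Let $l\ne j$. By the Cauchy–Binet formula, some $2\times2$ minor of $(\bar b_j,\bar b_l)$ is at least $\beta^2/d$ in absolute value. Hence the equations $\langle\bar b_j,z\rangle=t_j$ and $\langle\bar b_l,z\rangle=0$ have a solution with at most two nonzero coordinates and $\|z\|_\infty\le2Kd/\beta^2$. Rounding it gives $z\in\mathcal Z$ with

$$|\ell_j(\langle\bar b_j,z\rangle)|\ge\omega/5,\qquad|\ell_l(\langle\bar b_l,z\rangle)|\le\omega/10. \tag{5.5}$$

(2) *The eigenvalues are separated.* Put $y_j=\sum_z\xi_z\ell_j(\langle\bar b_j,z\rangle)$, and define $y_j'$ in the same way from $\xi'$. Given the pilot sample, $y_j'$ is Gaussian with standard deviation at least $\omega/5$. Given also $\xi'$, the variable $y_jy_l'-y_ly_j'$ is Gaussian. By (5.5), its standard deviation is at least $\omega(|y_j'|\vee|y_l'|)/10$.

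Outside an event of probability $\delta/4$, all weights are therefore at most $\Pi^C$ in absolute value, all $|y_j'|$ lie in $[\Pi^{-C},\Pi^C]$, and the ratios $y_j/y_j'$ are at least $\Pi^{-C}$ apart. Let $\Omega_2$ be the part of $\Omega_1$ where this holds.

(3) *Perturbation.* On $\Omega_2$, the entries of $\overline B{}^\top H'^{-1}H\overline B{}^{-\top}$ are within $\Pi^C/\sqrt n$ of those of $\operatorname{diag}(y_j/y_j')$. Its Gershgorin discs are disjoint, so its eigenvalues are real and simple. The eigenvalue equation then shows that the $j$th eigenvector is proportional to $e_j+O(\Pi^C/\sqrt n)$.

This eigenvector is proportional to $v=(\rho_l\langle w_j^0,a_l\rangle)_l$. The normalization reads $v^\top Rv=1$, with $R_{jj}=1$ and $\|R\|\le d$. This gives (3.4). ∎

### 5.5. Proof of Theorem 4

We work on $\Omega_2$, relabel the sources and change their signs according to (3.4), and put $\tau_j^0=\langle w_j^0,a_j\rangle$. Then $\tau_j^0\in[1/(2\rho_j),2/\rho_j]$, so $\tau_j^0<1$.

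Take $\varepsilon=\Pi^{C'}/\sqrt n$ with $C'$ so large that $|\langle w_j^0,a_l\rangle|\le\varepsilon\tau_l^0$ for $j\ne l$ and $\zeta\le\omega\varepsilon/100$. The exponent in $n\ge\Pi^C$ is chosen last. We may thus assume that $\Pi^C\varepsilon^2\le n^{-1/2}$ and that $\Pi^C\varepsilon$ is small, for each of the constants $C$ below.

(1) *Calibration.* Lemmas 8 and 10 and the Lipschitz bound on $s_l$ give

$$|\widehat s_l|\ge\omega/2,\qquad|\widehat s_l-s_l(\tau_l^0,x_l)|\le Cd\varepsilon.$$

(2) *Descent.* We show by induction that every $w$ on the path of $j$ satisfies, with $\tau=\langle w,a_j\rangle$,

$$\tau\ge\tau_j^0,\qquad m_j(\tau)\le12\kappa,\qquad|\langle w,a_l\rangle|\le\varepsilon\tau_l^0\quad(l\ne j). \tag{5.6}$$

This holds for $w_j^0$. Suppose that it holds for $w$. The functional $U\mapsto(\mathbb E(1\wedge U^2))^{1/2}$ is subadditive, so

$$|\widehat m(w)-m_j(\tau)|\le2d\sqrt p+\zeta\le p_*. \tag{5.7}$$

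If an update is made, then $m_j(\tau)\le2.5\kappa$, and Lemma 10 applies to $W^0[j:w]$. The coefficient of $w_l^0$ in the sum in (4.1) differs from $\langle w,a_l\rangle/\tau_l^0$ by at most

$$\frac2\omega(\zeta+CdK\varepsilon^2)\le\frac\varepsilon8.$$

The new vector thus has inner product at most $2(\varepsilon/8+2d\varepsilon^2)\tau_l^0\le\varepsilon\tau_l^0$ in absolute value with each $a_l$, $l\ne j$. Its inner product with $a_j$ is $2\tau(1+O(d\varepsilon^2))$, which lies in $[1.9\tau,2.1\tau]$. By (5.1), it satisfies (5.6).

The last vector of the path has $\tau\ge1$. Indeed, if the test stopped the path, then (5.7) gives $m_j(\tau)>\kappa=m_j(1)$. Otherwise $\tau\ge1.9^{2\overline T+2}\,2^{-\overline T-1}\ge1$.

(3) *Recalibration.* By (5.7), every candidate in Step 3 has $m_l(\tau)\le3p_*$. Hence $\tau<1$ and $m_l((K_*+2)\tau)\le27\theta_*\le1/4$, so Lemma 10 applies to it.

Along the path, $\tau$ starts at most at $2/\rho_l^*$, ends at least at $1$, and grows by factors at most $2.1$. It therefore visits $[1/(2\rho_l^*),2/\rho_l^*]$. By Lemma 8 and (5.7), the vector at such a visit is a candidate, and its signal is at least $\omega_*$. With $\tau_l^*=\langle w_l^*,a_l\rangle$, we obtain

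$$\tau_l^*<1,\qquad|\widehat s_l^{\,*}|\ge\omega_*/2,\qquad|\widehat s_l^{\,*}-s_l(\tau_l^*,x_l^*)|\le Cd\varepsilon.$$

(4) *Final correction.* Condition on everything used before Step 4, and let $\|\cdot\|_2$ be the conditional $L^2$ norm. Let $\widehat E_{jl}$ be the coefficient of $w_l^*$ in the sum in (4.2), and put $E_{jl}=\langle w_j',a_l\rangle/\tau_l^*$.

By (5.6), $m_j(2\langle w_j',a_j\rangle)\le48\kappa\le1/4$, so Lemma 10 applies to the matrices in (4.2). Together with Lemma 7, it gives

$$\|\widehat E_{jl}-E_{jl}\|_2\le\frac C{\omega_*}\Big(\frac1{\sqrt n}+dK_*\varepsilon^2\Big)\le\frac C{\omega_*\sqrt n}.$$

In particular $\|\widehat E_{jl}\|_2\le2\varepsilon$. For $l\ne j$,

$$\langle\widehat w_j,a_l\rangle=\tau_l^*(E_{jl}-\widehat E_{jl})-\sum_{h\ne j,l}\widehat E_{jh}\langle w_h^*,a_l\rangle,$$

and the last sum has norm at most $2d\var^2\le n^{-1/2}$. Hence $\|\langle\widehat w_j,a_l\rangle\|_2\le C/(\omega_*\sqrt n)$.

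Similarly, $\|\langle\widehat w_j-w_j',a_j\rangle\|_2\le2d\varepsilon^2$. By Chebyshev's inequality, $\langle\widehat w_j,a_j\rangle\ge1/2$ for all $j$, outside an event of probability $16d^3\varepsilon^4\le\delta/4$. Let $\Omega$ be the part of $\Omega_2$ where this holds. Summing over $j\ne l$ gives (4.3), since $\omega_*^{-2}=\Pi_*^8$.

Finally, at most $\Pi^C$ statistics are computed, each with $O(d^2n^2)$ operations. ∎

### 5.6. Proof of Proposition 1

Let $U$ be the difference of two copies of a source. By Cramér's theorem, a sum of independent variables is Gaussian only if each term is, so $U$ is not Gaussian. Put $\varphi(t)=\mathbb E\cos tU$ and $\psi=-\log\varphi$. We first find $h\ge2$ and $c_1>0$ such that, for small $t>0$,

$$|\psi(2t)-4\psi(t)|\ge c_1\psi(t)^h. \tag{5.8}$$

*Case $\mathbb EU^4=\infty$.* Put $a=\mathbb E(1-\cos tU)$ and $b=\mathbb E(1-\cos tU)^2$. Then $b/a^2\to\infty$ as $t\to0$. If $\mathbb EU^2<\infty$, this follows from Fatou's lemma and $a=O(t^2)$. Otherwise $a/t^2\to\infty$, and it follows from the bound $a\le t^2x^2/2+(b\,\mathbb P(|U|>x))^{1/2}$, valid for all $x>0$.

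Since $\varphi(2t)=1-4a+2b$ and $\varphi(t)^4\le1-4a+6a^2$, we get, for small $t$,

$$4\psi(t)-\psi(2t)\ge\varphi(2t)-\varphi(t)^4\ge a^2\ge\psi(t)^2/4.$$

So (5.8) holds with $h=2$.

*Case $\mathbb EU^4<\infty$.* Let $v=\mathbb EU^2$. The normal law is determined by its moments. So there is a smallest even order $2h\ge4$ at which the moment of $U$, possibly infinite, differs from that of $N(0,v)$. Put $q(t)=(-1)^h(\varphi(t)-e^{-vt^2/2})$.

If this moment is finite, then $q(t)$ is equivalent to a nonzero multiple of $t^{2h}$. If it is infinite, then $h\ge3$ and $q(t)=\mathbb E\varrho(tU)+O(t^{2h})$. Here $\varrho\ge0$ is the $(2h-3)$-fold integral from $0$ of the increasing function $x-\sin x$. We have $\varrho(2x)\ge8\varrho(x)$, and $t^{-2h}\mathbb E\varrho(tU)\to\infty$ by Fatou's lemma.

In both situations, for small $t$, the ratio $|q(t)|/t^{2h}$ is bounded below and $q(2t)/q(t)\ge7$. Since $\psi(t)=vt^2/2-(-1)^hq(t)(1+o(1))$, (5.8) follows. A nonzero fourth cumulant gives $h=2$.

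Now let $\widetilde m(\tau)=\mathbb E(1\wedge\tau^2U^2)$. By symmetry of the noise and (5.1), for $\tau\le1$,

$$\widetilde m(\tau)/2\le m_j(\tau)\le2\widetilde m(\tau)+4\sigma^2\tau^2\le C_1\widetilde m(\tau),$$

where $C_1$ depends only on the law and on $\sigma$. The function $D_j$ does not depend on the noise. So (5.1) and (5.8) give $D_j(\tau)\ge m_j(\tau)^{h+1}$ for all $\tau\le\tau_1$, where $\tau_1\le1$ depends only on the law and on $\sigma$.

Take for $r$ the largest value of $h+1$, and take $\kappa\le1/200$ below all the numbers $\widetilde m(\tau_1)/2$. Multiply source $j$ by a number $\tau\le\tau_1$ with $m_j(\tau)=\kappa$. Finally, choose $T(y)$ so that $C_1\widetilde m(2^{-T(y)})\le y$ for each law. ∎

### 5.7. Proof of Theorem 5

The loss is unchanged by a common rescaling of the sources, so we take them standard logistic. Consider $A=I+\Xi$, where $\Xi$ has entries in $\{0,\eta\}$ and is supported by the lower left $\lceil d/2\rceil\times\lfloor d/2\rfloor$ block. This block has $J\ge9$ entries. Put $\eta=c/\sqrt n$.

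By the Varshamov–Gilbert bound [13, Lemma 2.9], there are at least $2^{J/8}$ nonzero matrices of this kind which, together with $0$, differ pairwise in at least $J/8$ entries. The logarithm of the logistic density has a bounded second derivative. Conditioning on the first $\lfloor d/2\rfloor$ coordinates then bounds the Kullback–Leibler divergence between two of these models by $Cn\eta^2J\le\frac1{16}\log2^{J/8}$. By Fano's inequality in the form of [13, Theorem 2.5], every test errs with probability at least $c$ under one of the models.

It remains to show that no $W$ has $d\,\mathcal L\le\eta^2J/800$ for two of them, say $A$ and $A'$. Write $A^{-1}A'=I+\Lambda$. The matrix $\Lambda$ has zero diagonal, and $\eta\sqrt{J/8}\le\|\Lambda\|_F\le1/10$.

If such a $W$ existed, the rows of $(I+E)(I+\Lambda)$ would be proportional to permuted rows of $I+E'$. Here $E$ and $E'$ have zero diagonals and Frobenius norms at most $\|\Lambda\|_F/10$. The largest entry of each row is on the diagonal, so the permutation is the identity. Comparing off-diagonal parts gives

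$$\|\Lambda\|_F\le1.1\|E\|_F+1.2\|E'\|_F<\|\Lambda\|_F,$$

a contradiction. Since $\eta^2J/d\ge cd/n$, the theorem follows. ∎
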